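\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand*{\DD}{\mathbb{D}}
\newcommand*{\PP}{\mathcal{P}}
\newcommand*{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Integral inequalities of Malik and Rivlin]
{On the Bernstein problem in $L^q$ for polynomials without zeros in a disc and the inequalities of Malik and Rivlin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best constant in Bernstein's inequality in $L^q$ of the unit circle for polynomials of degree at most $n$ with no zeros in $|z|<K$, where $K>1$. For every $0<q<\infty$ the extremal polynomial is shown to be $(z+K)^n$ once $K^n$ exceeds a constant depending only on $q$. A condition of this form is necessary. For $q=2$ it suffices that $K^2\ge 1+2/n$, while $z^n+K^n$ is extremal when $K^{2n}\le3$. We also prove sharp reverse inequalities of Tur\'an type, and the sharp $L^q$ form of Rivlin's growth inequality for all $n$ and $q$.

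Bibliography: 16 titles.
\end{abstract}

\maketitle

\section{Introduction}

Let $\PP_n(K)$ be the set of complex polynomials of degree at most $n$ having no zeros in $|z|<K$, and let $\|\cdot\|_q$ be the $L^q$ (quasi)norm on the unit circle with respect to normalized arc length. We begin by recalling a theorem of Malik \cite{Malik}.

\begin{theorem}\label{thm:Malik}
If $K\ge1$ and $P\in\PP_n(K)$, then
\[
\|P'\|_\infty\le\frac n{1+K}\,\|P\|_\infty ,
\]
with equality for $P(z)=(z+K)^n$.
\end{theorem}

The case $K=1$ is the conjecture of Erd\H os proved by Lax \cite{Lax}. Our subject is the same problem for integral means, that is, the determination of
\[
\Gamma_{n,q}(K):=\sup_{P\in\PP_n(K)}\frac{\|P'\|_q}{\|P\|_q}\qquad(0<q<\infty).
\]
For $K=1$ the answer is $n/\|z+1\|_q$, attained by $z^n+1$. This is due to de Bruijn \cite{deBruijn} for $q\ge1$ and to Rahman and Schmeisser \cite{RS88} for $q<1$. For $K\le1$ Rahman found that $\Gamma_{n,2}(K)=n(1+K^{2n})^{-1/2}$; we refer to the monograph \cite{RS} for this circle of results.

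For $K>1$ Govil and Rahman \cite{GR} proved in 1969 that
\begin{equation}\label{eq:GR}
\Gamma_{n,q}(K)\le \frac{n}{\|z+K\|_q}
\end{equation}
when $q\ge1$, and Gardner and Govil \cite{GG} removed the restriction on $q$. As $q\to\infty$ this becomes Theorem \ref{thm:Malik}, but for finite $q$ the bound is not sharp. To our knowledge, the best constant has remained unknown in general degree for every $K>1$, even when $q=2$.

The problem may be viewed as one of placing nodes. If the zeros lie on $|z|=K$, then $\log|P(e^{i\theta})|$ is, up to a constant, a sum of $n$ translates of the kernel $\log|K+e^{i\theta}|$. For $K=1$ it is best to space the nodes evenly. Our main result says that after an increase of $K$ by only $O(1/n)$, it becomes best to put all of them at one point. Write
\[
\beta_{n,q}(K):=\frac{n\,\|(z+K)^{n-1}\|_q}{\|(z+K)^n\|_q}.
\]

\begin{theorem}\label{thm:main}
For every $0<q<\infty$ there is a constant $A(q)>1$ with the following property. If $n\ge1$ and $K^n\ge A(q)$, then
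\[
\|P'\|_q\le\beta_{n,q}(K)\,\|P\|_q\qquad\text{for all }P\in\PP_n(K).
\]
Equality holds only for $P(z)=c(z+Ke^{i\omega})^n$ with $c\ne0$ and $\omega$ real.
\end{theorem}

In particular, for any given $K>1$ and $q$ this solves the problem in all but finitely many degrees. For fixed $K$ we have $\beta_{n,q}(K)=n/(1+K)+O(1)$ by \eqref{eq:lambda} below, so \eqref{eq:GR} is not sharp even asymptotically. For the quadratic mean we obtain explicit thresholds.

\begin{theorem}\label{thm:L2}
Let $n\ge1$ and $K\ge1$.
\begin{enumerate}
\item[(a)] If $K^2\ge1+2/n$, then
\[
\Gamma_{n,2}(K)^2=\beta_{n,2}(K)^2=
\frac{\sum_{j=0}^n j^2\binom nj^2K^{-2j}}{\sum_{j=0}^n\binom nj^2K^{-2j}},
\]
with the same extremal polynomials as in Theorem \ref{thm:main}.
\item[(b)] If $K^2\le3^{1/n}$, then $\Gamma_{n,2}(K)=n(1+K^{2n})^{-1/2}$, attained by $z^n+K^n$.
\item[(c)] If $3^{1/n}<K^2<1+2/n$, then $n/2-1/4<\Gamma_{n,2}(K)\le n/2$.
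\end{enumerate}
\end{theorem}

Two things are left open. For $q\ne2$ we do not compute $A(q)$ or treat the range $1<K^n<A(q)$. For $q=2$ we do not find the exact value in the window (c). Section \ref{sec:conditions} shows that further extremal polynomials occur in that window.

Section \ref{sec:applications} deals with two companion problems. One is the reverse inequality of Tur\'an and Malik for polynomials with all zeros in a disc. The other is Rivlin's inequality on the growth of polynomials in $\PP_n(K)$. We settle its $L^q$ form with no restriction on $n$ or $q$, and find the exact range of radii in which $(z+K)^n$ is extremal.

The tools have classical origins. In the proof of Theorem \ref{thm:main} we compare two probability measures by solving a first order differential equation attached to one of them, which is the idea of C.~Stein's method \cite{Stein}. The point is to make every error term proportional to the distance from the one-node configuration, so that the outcome is an exact inequality. Theorem \ref{thm:L2} rests on the partial sum argument of Clunie \cite{Clunie}. For Rivlin's inequality we derive a differential inequality from the Hardy--Stein identity, as is done for conformal maps in \cite[Chapter 8]{Pommerenke}.

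\section{The setting}\label{sec:setting}

Let $\DD$ be the open unit disc. To $P\in\PP_n(K)$ we assign
\[
p(z):=\frac{P(Kz)}{P(0)}=\prod_{j=1}^n(1+b_jz),\qquad |b_j|\le1 .
\]
We call $p$ \emph{concentrated} if $p(z)=(1+bz)^n$ with $|b|=1$. On $\DD$ define
\[
\zeta:=\frac{zp'}{np}=\frac1n\sum_{j=1}^n\frac{b_jz}{1+b_jz},\qquad
w:=\frac{\zeta}{1-\zeta},\qquad B:=\frac wz=\frac{p'}{np-zp'} .
\]

\begin{proposition}\label{prop:basic}
On $\DD$ we have $\re\zeta<1/2$, $|B|\le1$, and
\begin{equation}\label{eq:SP}
|B'|\le\frac{1-|B|^2}{1-|z|^2},\qquad
\Bigl|\frac{\zeta'}{1-\zeta}\Bigr|\le\frac2{1-|z|^2}.
\end{equation}
If $p$ is not concentrated, then $|B|<1$ on $\DD$.
\end{proposition}

\begin{proof}
We have $\re\frac v{1+v}<\frac12$ for $|v|<1$. Hence $\re\zeta<1/2$ and $|w|<1$, and the Schwarz lemma gives $|B|\le1$. The estimates \eqref{eq:SP} follow from the Schwarz--Pick lemma for $B$ and for $1-\zeta$, which has positive real part. Finally, $B(0)=\frac1n\sum b_j$ is unimodular only if $p$ is concentrated.
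\end{proof}

Let now $K>1$, and put
\[
r:=1/K,\qquad\delta:=1-r,\qquad s:=qn .
\]
For a function $g$ on the circle $z=re^{i\theta}$ let $\av g:=\int g\,|p|^q\,d\theta\big/\int|p|^q\,d\theta$. On this circle we use the abbreviations
\[
t:=|B|,\qquad d:=1-t,\qquad L:=|1-\zeta|=\frac1{|1+w|}\ge\frac12 .
\]
Since $|\zeta|=rtL$,
\begin{equation}\label{eq:ratio}
\frac{\|P'\|_q^q}{\|P\|_q^q}=(nr)^q\av{(tL)^q},\qquad
\frac{\|nP-zP'\|_q^q}{\|P\|_q^q}=n^q\av{L^q}.
\end{equation}

The concentrated case is described by the functions
\[
x(\varphi):=|1+re^{i\varphi}|^2,\qquad y(\varphi):=\frac{r\sin\varphi}{x(\varphi)},\qquad
\rho:=x^{s/2},\qquad F:=x^{-q/2},
\]
which satisfy $\rho'=-sy\rho$ and $F\ge F(0)\ge2^{-q}$. For concentrated $p$ both averages in \eqref{eq:ratio} equal
\[
\lambda:=\int_0^\pi F\rho\Big/\int_0^\pi\rho .
\]
Thus $\beta_{n,q}(K)=nr\lambda^{1/q}$. Finally, we introduce the \emph{corrector}
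\[
\psi(\varphi):=\frac1{\rho(\varphi)}\int_\varphi^\pi(F-\lambda)\rho .
\]
It is smooth, odd and $2\pi$-periodic, and
\begin{equation}\label{eq:Stein}
sy\psi-\psi'=F-\lambda .
\end{equation}
The letters $c,C$ denote positive constants which may change from line to line.

\section{Two lemmas}\label{sec:lemmas}

\begin{lemma}[\textbf{Corrector lemma}]\label{lem:corrector}
\leavevmode
\begin{enumerate}
\item[(a)] If $r\le1/2$, then $|F-\lambda|+|\psi|+|\psi'|\le Cr$, with $C$ depending only on $q$.
\item[(b)] Let $0<r_0\le r<1$ and $s\ge1$. Then
\begin{equation}\label{eq:lambda}
0\le\lambda-F(0)\le C/s .
\end{equation}
If in addition $s\delta\ge1$, then
\begin{align}
|\psi|+|\psi'|&\le C/s&&\text{for }|\varphi|\le\pi/2,\label{eq:psinear}\\
|\psi|+|\psi'|&\le C\delta\,x^{-N}&&\text{for all }\varphi.\label{eq:psifar}
\end{align}
Here $C$ depends only on $q$ and $r_0$, and $N>0$ only on $q$.
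\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry we may take $0\le\varphi\le\pi$. Put $m(\varphi):=\rho(\varphi)^{-1}\int_\varphi^\pi\rho$. For $\varphi\le\vartheta\le\pi$ the concavity of the sine gives $\cos\varphi-\cos\vartheta\ge\frac12(\vartheta-\varphi)\sin\varphi$. Hence
\[
\frac{x(\vartheta)}{x(\varphi)}\le1-y(\varphi)(\vartheta-\varphi),\qquad
\frac{\rho(\vartheta)}{\rho(\varphi)}\le e^{-sy(\varphi)(\vartheta-\varphi)/2}.
\]
Consequently
\begin{equation}\label{eq:Mills}
0\le m\le\pi,\qquad 0\le sym\le2,\qquad |m'|=|sym-1|\le1 .
\end{equation}

(a) Here $|F-1|\le Cr$, so $|F-\lambda|\le Cr$ and $|\psi|\le Crm$. The claim follows from \eqref{eq:Stein} and \eqref{eq:Mills}.

(b) Let $H:=F-F(0)\ge0$. On $[0,\pi/2]$ we have $H\le C\varphi^2$ and
\[
e^{-Cs\varphi^2}\le\rho(\varphi)/\rho(0)\le e^{-cs\varphi^2}.
\]
As $s\ge q$, the function $F\rho=x^{(s-q)/2}$ is non-increasing on $[0,\pi]$. Therefore $\int_0^\pi H\rho\le C\rho(0)(s^{-3/2}+e^{-cs})$, while $\int_0^\pi\rho\ge c\rho(0)s^{-1/2}$. This proves \eqref{eq:lambda}.

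Assume $s\delta\ge1$ and write
\[
\psi=\psi_1-(\lambda-F(0))\,m,\qquad
\psi_1(\varphi):=\frac1{\rho(\varphi)}\int_\varphi^\pi H\rho .
\]
By \eqref{eq:lambda} and \eqref{eq:Mills}, the second term and its derivative are bounded by $C/s\le C\delta$. Since $x\le4$, it remains to estimate $\psi_1$, which satisfies $\psi_1'=sy\psi_1-H$. Put $\alpha:=\pi-\varphi$, so that $x(\varphi)=\delta^2+4r\sin^2(\alpha/2)$.

\smallskip
\textbf{Case 1.} Let $\alpha\ge\delta$. Set $\varphi_1:=\pi-\alpha/2$ and $G:=H/y=Hx/(r\sin\varphi)$. On $[\varphi,\varphi_1]$ the function $x$ is comparable to $\alpha^2$. Since $H$ is even and $H(0)=0$, the quotient $G$ is smooth at $0$, uniformly in $r$. Thus $|G|+|G'|\le C\alpha^{-N_1}$ on $[\varphi,\varphi_1]$ for some $N_1=N_1(q)\ge q$. Moreover, $y(\varphi)\le C/\alpha$ and $x(\varphi)-x(\varphi_1)\ge c\alpha^2$, whence $\rho(\varphi_1)\le e^{-cs}\rho(\varphi)$.

Integrating $sH\rho=-G\rho'$ by parts over $[\varphi,\varphi_1]$, we get
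\[
s\psi_1(\varphi)-G(\varphi)=\frac1{\rho(\varphi)}
\Bigl(\int_\varphi^{\varphi_1}G'\rho-G(\varphi_1)\rho(\varphi_1)+s\int_{\varphi_1}^\pi H\rho\Bigr).
\]
The last integral is at most $\pi F(\varphi_1)\rho(\varphi_1)$. So at the point $\varphi$
\[
|s\psi_1-G|\le C\alpha^{-N_1}(m+se^{-cs}).
\]
Since $\psi_1'=y(s\psi_1-G)$ and $ym\le2/s$, we obtain
\[
|\psi_1|+|\psi_1'|\le C\alpha^{-N_1-1}/s .
\]
This gives \eqref{eq:psinear}. It also gives \eqref{eq:psifar} in the present case, with $N:=(N_1+1)/2$.

\smallskip
\textbf{Case 2.} Let $\alpha<\delta$. Now $x(\varphi)\le2\delta^2$. Since $H\le\delta^{-q}$ everywhere, $0\le\psi_1\le\delta^{-q}m$. By \eqref{eq:Mills},
\[
|\psi_1|+|\psi_1'|\le(\pi+3)\delta^{-q}\le C\delta\,x^{-(q+1)/2}\le C\delta\,x^{-N}.\qedhere
\]
\end{proof}

At a point where $|p|$ is largest on the circle $|z|=r$, the value of $\zeta$ lies in $[0,1/2]$. The next lemma is an averaged form of this fact. It is essential that the weight $d$ appears on both sides. For $\eta>0$ let
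\[
E_\eta:=\bigl\{z:\ |z|=r,\ \dist(\zeta(z),[0,1/2])>\eta\bigr\}.
\]

\begin{lemma}[\textbf{Concentration lemma}]\label{lem:concentration}
For all $\eta,M>0$ there is $C=C(\eta,M)$ such that
\[
\av{d\,L^M\mathbf 1_{E_\eta}}\le C(s\delta)^{-M}\av d .
\]
\end{lemma}

\begin{proof}
We may assume that $p$ is not concentrated. Put
\[
V:=\frac{1-|B|^2}{1-|z|^2},\qquad U:=|p|^qV .
\]
By \eqref{eq:SP},
\[
\tfrac14\Delta\log V=\frac1{(1-|z|^2)^2}-\frac{|B'|^2}{(1-|B|^2)^2}\ge0 .
\]
Hence $U$ is subharmonic, and its circular means are non-decreasing.

We pass to the variable $\xi=\log z$ in the half-plane $\Pi:=\{\re\xi\le\log r\}$. There $(\log p)'=n\zeta$, and \eqref{eq:SP} gives
\begin{equation}\label{eq:slow}
|\nabla\log V|\le4/\delta,\qquad|(\log(1-\zeta))'|\le2/\delta .
\end{equation}
Fix $\xi_0$ with $e^{\xi_0}\in E_\eta$, and let $\zeta_0,L_0$ be the values of $\zeta,L$ there. Put $D:=\dist(\zeta_0,[0,1/2])$ and $\kappa:=\eta/(1+\eta)$. From $L_0\le1+D$ and $D>\eta$ we get $D\ge\kappa L_0$.

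Since $\re\zeta_0<1/2$, we have $|\zeta_0|\le L_0$, and there is a unimodular $v$ with $\re v\le0$ and $\re(\zeta_0v)=D$. Indeed, take $v=\pm i$ if $\re\zeta_0\ge0$, and $v=\overline{\zeta_0}/|\zeta_0|$ otherwise. With $\gamma:=\kappa/32$ let
\[
\Omega:=\{\xi\in\Pi:\ |\xi-\xi_0-\gamma\delta v/2|\le\kappa\gamma\delta/4\}.
\]
This set contains a half-disc, so its area is at least $c\delta^2$.

Let $\xi\in\Omega$. Then $|\xi-\xi_0|\le\gamma\delta$, and by \eqref{eq:slow} we have $|\zeta-\zeta_0|\le(e^{2\gamma}-1)L_0\le4\gamma L_0$ on the segment $[\xi_0,\xi]$. Hence
\[
\re\int_{\xi_0}^\xi\zeta\ \ge\ \gamma\delta\Bigl(\frac D2-\frac{\kappa L_0}4-4\gamma L_0\Bigr)\ \ge\ \frac{\kappa\gamma}8\,\delta L_0 .
\]
Together with \eqref{eq:slow} this shows that $U(\xi_0)\le Ce^{-cs\delta L_0}U(\xi)$. Averaging over $\Omega$ with respect to area, we find
\[
L_0^M\,U(\xi_0)\le\frac{C}{(s\delta)^{M}\delta^2}\iint_{\Pi\cap\{|\xi-\xi_0|\le\delta\}}U .
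\]
We integrate in $\im\xi_0$, and use Fubini's theorem and the monotonicity of the circular means. This gives
\[
\int_{E_\eta}L^MU\,d\theta\le C(s\delta)^{-M}\int_0^{2\pi}U(re^{i\theta})\,d\theta .
\]
On $|z|=r$ we have $d\le(1-r^2)V\le2d$, and the lemma follows.
\end{proof}

\section{Extremality of a single node}\label{sec:main}

We first carry equation \eqref{eq:Stein} over to an arbitrary polynomial. All functions below are considered on $z=re^{i\theta}$, and a dot denotes differentiation in $\theta$. Where $w\ne0$ we write $w=tre^{i\varphi}$, and we evaluate $x,y,F,\psi,\psi'$ at this angle $\varphi$. Put
\[
\nu:=1-d(1-tr^2)L^2,\qquad\chi:=\max(2\nu-1,0).
\]
At the zeros of $w$ we have $\nu=0$. Elsewhere $|1+w|^2-tx=(1-t)(1-tr^2)$, so that
\begin{equation}\label{eq:nu}
\nu=txL^2,\qquad\im\zeta=L^2\im w=\nu y .
\end{equation}
Thus $0\le\nu\le1$, and everywhere
\begin{equation}\label{eq:chinu}
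1-\nu\le dL^2,\qquad0\le1-\chi\nu\le3dL^2 .
\end{equation}
Since $t\le1$ and $x\le4$, we also have
\begin{equation}\label{eq:support}
x^{-1}\le2L^2\quad\text{and}\quad t^{-1}\le8L^2\qquad\text{where }\nu\ge1/2 .
\end{equation}
Products containing $\chi$ or $\dot\chi$ are understood to vanish where $\nu<1/2$.

\begin{lemma}[\textbf{Transfer lemma}]\label{lem:transfer}
We have $\av{\chi\nu(F-\lambda)}=\av R$ for a function $R$ which vanishes where $\nu<1/2$ and elsewhere satisfies
\begin{equation}\label{eq:R}
|R|\le C\,\frac{dL^3}{\delta}\,(|\psi|+|\psi'|)
\end{equation}
almost everywhere, with an absolute constant $C$.
\end{lemma}

\begin{proof}
The function $\chi\psi|p|^q$ is Lipschitz and periodic in $\theta$. By \eqref{eq:nu} the derivative of $\log|p|^q$ is $-s\im\zeta=-s\nu y$. Hence
\[
\av{\dot\chi\psi+\chi\psi'\dot\varphi-\chi\nu\,sy\psi}=0 .
\]
In view of \eqref{eq:Stein}, this is the asserted identity with
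\[
R:=\dot\chi\psi+\chi\psi'(\dot\varphi-\nu).
\]
By \eqref{eq:SP} we have $|\dot B|\le2d/\delta$. Therefore $|\dot t|\le2d/\delta$, $|\dot w|\le3/\delta$ and $|\dot\varphi-1|\le2d/(t\delta)$. The definition of $\nu$ and $L\ge1/2$ now give $|\dot\chi|\le2|\dot\nu|\le CdL^3/\delta$. Where $\nu\ge1/2$, it follows from \eqref{eq:chinu} and \eqref{eq:support} that $|\dot\varphi-\nu|\le CdL^2/\delta$. This proves \eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $p$ is not concentrated, so that $d>0$ everywhere. By \eqref{eq:ratio} we must show that $\av{(tL)^q}<\lambda$. Lemma \ref{lem:transfer} gives
\begin{equation}\label{eq:split}
\av{(tL)^q}-\lambda=\av{T+R},\qquad T:=(tL)^q-\lambda-\chi\nu(F-\lambda).
\end{equation}
Where $w\ne0$, formula \eqref{eq:nu} shows that $(tL)^q=(t\nu)^{q/2}F\le t^{q/2}F$. Hence at these points
\begin{equation}\label{eq:T}
T=(tL)^q-F+(1-\chi\nu)(F-\lambda)\le-c_qd+3dL^2\max(F-\lambda,0),
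\end{equation}
where $c_q:=2^{-q}\min(1,q/2)$.

\smallskip
\textbf{Case 1.} First let $r$ be small. For $r\le1/2$ we have $L\le2$ and $\delta\ge1/2$. Where $w\ne0$, Lemma \ref{lem:corrector}(a), \eqref{eq:R} and \eqref{eq:T} give $T+R\le(-c_q+Cr)d$. Where $w=0$, we have $T+R=-\lambda$. So there is $r_0=r_0(q)\in(0,1/2]$ such that \eqref{eq:split} is negative for all $r\le r_0$ and all $n$.

\smallskip
\textbf{Case 2.} Now let $r_0\le r<1$ and $s\delta\ge1$. Take $\eta\in(0,1/4]$, to be fixed below in terms of $q$.

Outside $E_\eta$ we have $L\le2$, and $w$ lies within distance $C\eta$ of $[0,1]$. If $t<1/32$, then $\nu\le16t<1/2$, so $R=0$ and
\[
T=(tL)^q-\lambda\le16^{-q}-2^{-q}\le-cd .
\]
If $t\ge1/32$, then $|w|\ge r_0/32$. For small $\eta$ this forces $|\varphi|\le C\eta\le\pi/2$, and hence $F-\lambda\le F-F(0)\le C\eta^2$. From \eqref{eq:T}, \eqref{eq:R} and \eqref{eq:psinear} we get
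\[
T+R\le\Bigl(-c_q+C\eta^2+\frac C{s\delta}\Bigr)d .
\]
We fix $\eta$ so small that the above applies and $C\eta^2\le c_q/2$. Then, for large $s\delta$, we have $T+R\le-cd$ outside $E_\eta$.

On $E_\eta$ a crude bound suffices. Where $\nu\ge1/2$, the estimates \eqref{eq:T}, \eqref{eq:R}, \eqref{eq:psifar} and \eqref{eq:support} give $T\le CdL^{q+2}$ and $|R|\le CdL^{2N+3}$. Where $\nu<1/2$, we have $R=0$ and $dL^2>1/2$, so $T\le L^q\le2dL^{q+2}$. In both cases $T+R\le CdL^M$ with $M:=\max(q+2,2N+3)$.

Combining these bounds, and using $L\ge1/2$ and Lemma \ref{lem:concentration}, we arrive at
\[
\av{T+R}\le-c\av d+C\av{dL^M\mathbf 1_{E_\eta}}\le\bigl(-c+C(s\delta)^{-M}\bigr)\av d .
\]
All constants depend only on $q$. So the right-hand side is negative once $s\delta\ge s_0$, for some $s_0=s_0(q)\ge1$.

Finally, for $r\ge r_0$ we have $\log K\le\delta/r_0$, that is, $s\delta\ge qr_0\log K^n$. The two cases therefore prove the theorem with $A(q):=\exp(s_0/(qr_0))$.
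\end{proof}

\section{The quadratic mean}\label{sec:L2}

In this section $r=1/K\in(0,1]$ and $p(z)=\sum_{j=0}^na_jz^j$. By Parseval's formula,
\begin{equation}\label{eq:Parseval}
\frac{\|P'\|_2^2}{\|P\|_2^2}=\frac{\sum j^2r^{2j}|a_j|^2}{\sum r^{2j}|a_j|^2},\qquad
\frac{\|nP-zP'\|_2^2}{\|P\|_2^2}=\frac{\sum(n-j)^2r^{2j}|a_j|^2}{\sum r^{2j}|a_j|^2}.
\end{equation}
We recall Clunie's observation. If $g=\sum g_jz^j$ is a polynomial, $\Theta$ is holomorphic with $|\Theta|\le1$ on $\DD$, and $\Theta g=\sum h_jz^j$, then
\begin{equation}\label{eq:Clunie}
\sum_{j\le J}|h_j|^2\le\sum_{j\le J}|g_j|^2\qquad(J\ge0).
\end{equation}
Indeed, $h_0,\dots,h_J$ do not change when $g$ is truncated at degree $J$, and multiplication by $\Theta$ does not increase the $H^2$ norm. Applying \eqref{eq:Clunie} to $p'=B\,(np-zp')$, we obtain
\begin{equation}\label{eq:S}
S_J:=\sum_{j=0}^J\bigl((n-j)^2|a_j|^2-(j+1)^2|a_{j+1}|^2\bigr)\ge0\qquad(0\le J<n).
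\end{equation}
Here $S_0=n^2(1-|B(0)|^2)$ vanishes only if $p$ is concentrated.

\begin{lemma}[\textbf{Weight lemma}]\label{lem:weights}
Let $n\ge2$ and $0<j_0<n/2$, and let $c_0,\dots,c_n$ be real numbers with $\sum c_j\binom nj^2=0$. Assume that
\begin{enumerate}
\item[(i)] $c_j$ has the sign of $j_0-j$;
\item[(ii)] $f_j:=c_j/(n(n-2j))$ is strictly decreasing on each of the ranges $0\le j<j_0$ and $n/2<j\le n$.
\end{enumerate}
Then $\sum c_j|a_j|^2\ge0$, with equality only if $p$ is concentrated.
\end{lemma}

\begin{proof}
For $0\le j<n$ put
\[
\tau_j:=\frac1{(n-j)^2\binom nj^2}\sum_{i=0}^jc_i\binom ni^2 .
\]
These numbers are positive by (i), because the full sum is zero. They satisfy
\begin{equation}\label{eq:rec}
(n-j)^2\tau_j-j^2\tau_{j-1}=c_j\qquad(0\le j\le n),
\end{equation}
where terms with a zero coefficient are omitted. Summation by parts gives
\[
\sum_{j=0}^nc_j|a_j|^2=\sum_{j=1}^{n-1}(\tau_{j-1}-\tau_j)S_{j-1}+\tau_{n-1}S_{n-1}.
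\]
By \eqref{eq:S} it is enough to prove that $e_j:=\tau_{j-1}-\tau_j>0$ for $1\le j<n$. We rewrite \eqref{eq:rec} in two ways:
\begin{equation}\label{eq:two}
(n-j)^2e_j=n(n-2j)\tau_{j-1}-c_j,\qquad j^2e_j=n(n-2j)\tau_j-c_j .
\end{equation}

\textbf{Case 1.} For $1\le j<j_0$ we argue by induction, starting from $\tau_0=f_0$. If $\tau_{j-1}\ge f_{j-1}$, then $\tau_{j-1}>f_j$. The first identity in \eqref{eq:two} gives $e_j>0$, and then the second gives $\tau_j>f_j$.

\textbf{Case 2.} For $j_0\le j\le n/2$ the numbers $(n-2j)\tau_j$ and $-c_j$ are non-negative and not both zero. Hence $e_j>0$.

\textbf{Case 3.} For $n/2<j<n$ we use downward induction, starting from $\tau_{n-1}=f_n$. If $\tau_j\le f_{j+1}$, then $\tau_j<f_j$. As $n-2j<0$, the second identity gives $e_j>0$, and then the first gives $\tau_{j-1}<f_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L2}]
For $n=1$ everything follows from $|a_1|\le|a_0|$, so let $n\ge2$.

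(a) Put $\Lambda:=\beta_{n,2}(K)^2$ and $c_j:=(\Lambda-j^2)r^{2j}$. Then $\sum c_j\binom nj^2=0$ by \eqref{eq:Parseval}. Since $r^2\le n/(n+2)$, the sequence $g_j:=(n+2j)r^{2j}$ is non-increasing, and $g_0>g_n$. Pairing $j$ with $n-j$, we see that
\[
\sum_{j=0}^n(n^2-4j^2)r^{2j}\binom nj^2=\sum_{j=0}^n(n-2j)g_j\binom nj^2>0 .
\]
Thus $j_0:=\sqrt\Lambda<n/2$. Moreover,
\[
f_j=\Bigl(1-\frac{n^2/4-\Lambda}{n^2/4-j^2}\Bigr)\frac{g_j}{4n},
\]
and the first factor is positive and strictly decreasing on both ranges in (ii). Lemma \ref{lem:weights} and \eqref{eq:Parseval} yield the assertion.

(b) Put $\Lambda:=n^2/(1+K^{2n})\ge n^2/4$, $c_j:=(\Lambda-j^2)r^{2j}$ and $\sigma:=\log K$. As $n\sigma<1$, the derivative of $c_j$ with respect to a real variable $j\in[0,n]$ is
\[
-2r^{2j}\bigl(j(1-\sigma j)+\sigma\Lambda\bigr)\le0 .
\]
The polynomial $p^*(z):=\sum\overline{a_{n-j}}z^j=\prod(z+\overline{b_j})$ satisfies $|p^*|\le|p|$ on $\DD$. By \eqref{eq:Clunie}, $\sum_{j\le J}|a_{n-j}|^2\le\sum_{j\le J}|a_j|^2$, with equality for $J=n$. Summation by parts now gives $\sum c_j|a_j|^2\ge\sum c_j|a_{n-j}|^2$, whence
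\[
2\sum c_j|a_j|^2\ge\sum(c_j+c_{n-j})|a_j|^2 .
\]
With $h(u):=u^2-nu\tanh(2\sigma u)$ we have $h(n/2)=\Lambda-n^2/4\ge0$ and
\begin{equation}\label{eq:sym}
c_j+c_{n-j}=\bigl(r^{2j}+r^{2(n-j)}\bigr)\bigl(h(n/2)-h(|j-n/2|)\bigr).
\end{equation}
The function $h(u)/u^2$ is non-decreasing for $u>0$. So for $0\le u\le n/2$ we have $h(u)\le(2u/n)^2h(n/2)\le h(n/2)$. Hence $\sum c_j|a_j|^2\ge0$, and equality holds for $p=1+z^n$.

(c) The classes $\PP_n(K)$ shrink as $K$ grows, so the upper bound follows from (b) at $K^{2n}=3$. For the lower bound, the inequality $|z+K|\le1+K$ on the unit circle gives
\[
\beta_{n,2}(K)\ge\frac n{1+K}=\frac n2-\frac{n(K^2-1)}{2(1+K)^2}>\frac n2-\frac14 .\qedhere
\]
\end{proof}

\section{The role of the conditions}\label{sec:conditions}

The following examples show that the restrictions on $K$ in our theorems reflect actual changes of the extremal polynomial.

\begin{example}[\textbf{A lower bound for $K^n$ is needed}]
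Let $0<q<\infty$. Since $\|z+1\|_q<2$, we may fix $A>1$ with $\|z+A\|_q<2$. If $K^n=A$ and $n$ is large, then $(z+K)^n$ is not extremal.
\end{example}

Indeed, for $P=z^n+K^n$ we have $\|P'\|_q/\|P\|_q=n/\|z+A\|_q$. On the other hand, \eqref{eq:lambda} shows that $\beta_{n,q}(K)/n=r\lambda^{1/q}\to1/2$ as $n\to\infty$.

\begin{example}[\textbf{Other extremal polynomials occur}]
Let $q=2$ and let $n\ge4$ be even. If $K^{2n}$ is slightly larger than $3$, then neither $z^n+K^n$ nor $(z+K)^n$ is extremal.
\end{example}

To see this, take $P=(z^{n/2}+K^{n/2})^2$. By \eqref{eq:Parseval}, $\|P'\|_2^2/\|P\|_2^2$ is a mean of $n^2/4$ and $n^2/(1+K^{2n})$ with positive weights. So $P$ gives a larger ratio than $z^n+K^n$ whenever $K^{2n}>3$.

At $K^{2n}=3$ this mean equals $n^2/4$. At the same value of $K$ the numbers \eqref{eq:sym} are non-negative, and the one with $j=1$ is positive, because $h(u)/u^2$ is strictly increasing. Hence $\beta_{n,2}(K)^2<n^2/4$ there. By continuity, $P$ also gives a larger ratio than $(z+K)^n$ for nearby $K$.

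\section{Applications}\label{sec:applications}

\subsection{The reverse inequality of Tur\'an and Malik}

If $Q$ has degree $n$ and all its zeros lie in $|z|\le k\le1$, then $|Q'|\ge n|Q|/(1+k)$ on the unit circle; see Tur\'an \cite{Turan} and Malik \cite{Malik}. This is sharp for the maximum norm, and Malik \cite{Malik84} also compared $\|Q'\|_\infty$ with $\|Q\|_q$. For trigonometric polynomials with real zeros, which correspond to zeros on the unit circle, sharp lower bounds in integral norms were obtained by Babenko and Pichugov \cite{BP} and Tyrygin \cite{Tyrygin}. For zeros in a disc we have the following.

\begin{theorem}\label{thm:Turan}
Let $Q$ have degree $n\ge1$ and all its zeros in $|z|\le k$. The inequality
\[
\|Q'\|_q\ge\beta_{n,q}(k)\,\|Q\|_q
\]
holds in each of the following cases:
\begin{enumerate}
\item[(a)] $q=2$, $0<k\le1$, and $n$ is arbitrary;
\item[(b)] $0<q<\infty$, $0<k<1$, and $n\ge n_0(q,k)$.
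\end{enumerate}
In these cases equality holds only for $Q(z)=c(z+ke^{i\omega})^n$.
\end{theorem}

\begin{proof}
The polynomial $P(z):=z^n\overline{Q(1/\bar z)}$ belongs to $\PP_n(1/k)$. On the unit circle $|P|=|Q|$ and $|nP-zP'|=|Q'|$. So we may use the previous notation with $r=k$.

(a) The case $n=1$ follows from $|a_1|\le|a_0|$. For $n\ge2$ put $\Lambda:=\beta_{n,2}(k)^2$ and $c_j:=((n-j)^2-\Lambda)r^{2j}$. With respect to the weights $\binom nj^2r^{2j}$, the mean of $(n-j)^2$ is $\Lambda$, and the mean of $n-j$ is at least $n/2$. Hence $n^2/4<\Lambda<n^2$, and $j_0:=n-\sqrt\Lambda$ lies in $(0,n/2)$. Further,
\[
f_j=\Bigl(1-\frac{\Lambda-n^2/4}{(n-j)^2-n^2/4}\Bigr)\frac{(3n-2j)r^{2j}}{4n}.
\]
Both factors are positive and strictly decreasing on the two ranges in Lemma \ref{lem:weights}. That lemma and \eqref{eq:Parseval} complete the proof of (a).

(b) Let $p$ be non-concentrated. Lemma \ref{lem:transfer} gives
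\[
\av{L^q}-\lambda=\langle\widetilde T+R\rangle,\qquad
\widetilde T:=L^q-\lambda-\chi\nu(F-\lambda).
\]
We follow Case 2 of the proof of Theorem \ref{thm:main}, with $r_0=k$, a small fixed $\eta$, and $s$ large. The estimates of $|R|$ are unchanged.

Consider first a point outside $E_\eta$. If $t<1/32$, then by \eqref{eq:lambda}
\[
\widetilde T=L^q-\lambda\ge(1+r/32)^{-q}-(1+r)^{-q}-C/s\ge cd .
\]
If $t\ge1/32$, then $|\varphi|\le\pi/2$, and so
\[
x-|1+w|^2=2rd\cos\varphi+r^2(1-t^2)\ge r^2d .
\]
Hence $L^q-F\ge cd$. Since $F-\lambda\ge-C/s$, we get
\[
\widetilde T=L^q-F+(1-\chi\nu)(F-\lambda)\ge(c-C/s)d .
\]

Now consider a point of $E_\eta$. If $\nu\ge1/2$, then $L^q=(\nu/t)^{q/2}F\ge\nu^{q/2}F$. By \eqref{eq:chinu}, \eqref{eq:support} and $\lambda\le C$, this gives $\widetilde T\ge-CdL^{q+2}$. If $\nu<1/2$, then $\widetilde T\ge-\lambda\ge-CdL^2$.

As before, Lemma \ref{lem:concentration} yields $\av{L^q}-\lambda\ge(c-C(s\delta)^{-M})\av d$. This is positive for large $n$, and \eqref{eq:ratio} gives the assertion.
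\end{proof}

\subsection{Rivlin's inequality for integral means}

Write $M_q(P,\varrho):=\|P(\varrho\,\cdot)\|_q$. Rivlin \cite{Rivlin} proved that
\[
M_\infty(P,\varrho)\ge\Bigl(\frac{1+\varrho}2\Bigr)^nM_\infty(P,1)
\qquad(P\in\PP_n(1),\ 0\le\varrho<1).
\]
For $\varrho>1$ the sharp upper bound for $M_q(P,\varrho)/M_q(P,1)$ is due to Boas and Rahman \cite{BR} (see \cite{RS88} for $q<1$), and it is attained by $z^n+1$. We know of no earlier sharp $L^q$ form of Rivlin's inequality itself. It is the case $K=\varrho_2=1$ of the next theorem.

\begin{theorem}\label{thm:Rivlin}
Let $0<q<\infty$, $K>0$ and $0\le\varrho_1<\varrho_2$. If $\varrho_1\varrho_2\le K^2$, then every $P\in\PP_n(K)$ satisfies
\begin{equation}\label{eq:Rivlin}
\frac{M_q(P,\varrho_2)}{M_q(P,\varrho_1)}\le
\frac{\|(\varrho_2z+K)^n\|_q}{\|(\varrho_1z+K)^n\|_q}.
\end{equation}
If $\varrho_1\varrho_2<K^2$, equality holds only for $P(z)=c(z+Ke^{i\omega})^n$. If $\varrho_1\varrho_2>K^2$ and $n\ge2$, then \eqref{eq:Rivlin} fails for $P(z)=z^n+K^n$.
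\end{theorem}

\begin{proof}
By scaling we may take $K=1$ and $P=p$. Assume that $p$ is not concentrated, and put
\[
W(\varrho):=M_q(p,\varrho)^q\big/\|(\varrho z+1)^n\|_q^q .
\]
Then \eqref{eq:Rivlin} says that $W(\varrho_2)\le W(\varrho_1)$.

For $\varrho=e^u<1$ let $I(u):=\int_0^{2\pi}|p(\varrho e^{i\theta})|^q\,d\theta$. Let $I_0$ be the same integral for $(1+z)^n$. In the variables $(u,\theta)$ the Laplacian of $|p|^q$ is $s^2|\zeta|^2|p|^q$, so
\[
I'=s\int_0^{2\pi}|p|^q\re\zeta\,d\theta,\qquad
I''=s^2\int_0^{2\pi}|p|^q|\zeta|^2\,d\theta .
\]
By Proposition \ref{prop:basic} we have $|\zeta|<\varrho|1-\zeta|$ on $|z|=\varrho$. Equivalently,
\[
(1-\varrho^2)|\zeta|^2+2\varrho^2\re\zeta-\varrho^2<0 .
\]
Multiplying by $s^2|p|^q$ and integrating, we obtain
\[
(1-\varrho^2)I''+2s\varrho^2I'-s^2\varrho^2I<0 .
\]
For $I_0$ the left-hand side vanishes identically. It follows that
\[
\frac{d}{du}\Bigl[(1-\varrho^2)^{-s}\,(I'I_0-II_0')\Bigr]<0 .
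\]
The bracket tends to $0$ as $u\to-\infty$, hence it is negative. Thus $W$ is strictly decreasing on $[0,1]$, which settles the case $\varrho_2\le1$.

For $\varrho>1$ and $|b|\le1$ we have $|1+b\varrho e^{i\theta}|\le\varrho\,|1+be^{i\theta}/\varrho|$, with equality when $|b|=1$. Therefore $W(\varrho)\le W(1/\varrho)$. If $\varrho_2>1$ and $\varrho_1\varrho_2\le1$, then
\[
W(\varrho_2)\le W(1/\varrho_2)\le W(\varrho_1),
\]
and the last inequality is strict when $\varrho_1\varrho_2<1$.

Finally, let $p=1+z^n$ with $n\ge2$. Then $W(\varrho)=W(1/\varrho)$. If $\varrho_1\varrho_2>1$, then $1/\varrho_2<\min(\varrho_1,1/\varrho_1)$, and so $W(\varrho_2)>W(\varrho_1)$.
\end{proof}

\end{document}
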